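# Transport Coefficients of the Hard Sphere Granular Fluid from Equal-Time Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact Helfand and Green–Kubo expressions of Baskaran, Dufty, and Brey for inelastic hard spheres contain derivatives of the unknown ensemble of the homogeneous cooling state (HCS). Their coefficient $\mu$ also requires an inhomogeneous HCS, whose construction was left open. It is shown here that the velocity derivatives cannot be sampled at long wavelengths with weights of normal variance. The cooling ensemble is then eliminated. For a fluid cooled from equilibrium, the two viscosities, the thermal conductivity, $\mu$, and the Euler coefficient of the cooling rate are expressed through spatial moments of *equal-time* correlations of explicit phase functions. The reduction to equal times rests on exact identities, valid at any density and restitution coefficient. The identification with Navier–Stokes coefficients assumes, as linear response formulas do, that hydrodynamics sets in. This assumption is stated with its error terms, and its constitutive part is verified for a solvable model.

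## I. Introduction

The Navier–Stokes equations of a granular fluid contain a pressure, a cooling rate, and several transport coefficients. Boltzmann and Enskog theory determine these parameters at low and moderate density [1,2]. Beyond that range a many-body representation is needed, and linear response is the natural way to obtain one [3–5]. For smooth inelastic hard spheres, the most complete result is that of Baskaran, Dufty, and Brey [5]. They give Helfand and Green–Kubo formulas for the shear viscosity $\eta$, the bulk viscosity $\kappa$, the thermal conductivity $\lambda$, the coefficient $\mu$ coupling the heat flux to a density gradient, and the Euler coefficient $\zeta^U$.

Two problems are left open in Ref. [5]. Every formula contains a derivative of the $N$-particle distribution of the HCS, which is unknown, so none can be computed directly from trajectories. The formula for $\mu$ contains, in addition, a functional derivative of an inhomogeneous HCS that has not been constructed. The subsequent evaluations of these expressions replace the ensemble by a one-particle distribution, at low density [6] or in the Enskog approximation [7]. They therefore omit the velocity correlations that the exact theory was meant to include.

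The present work has two objectives. The first is to show that the difficulty is intrinsic to the HCS: stationarity forces the statistical weights for $\eta$, $\kappa$, and $\zeta^U$ to have a divergent variance at long wavelengths. The second is to give formulas for all five coefficients that involve neither the HCS ensemble nor its local version. The formulas turn out not to need a time correlation function either. Conservation laws preserve the long wavelength fluctuations of density and momentum while the fluid cools. These fluctuations act as imposed gradients, and the response to them can be read from the state at a single time.

Several ingredients are borrowed. Starting from a Gibbs ensemble to obtain explicit weights is the idea of transient correlation function methods [8], which have been applied to sheared granular fluids [9,10]. The use of space moments of conserved densities is due to Helfand [11]. The free motion of the center of mass is used in Ref. [5] to show that $\mu=0$ for elastic collisions. Finally, fluctuating hydrodynamics and ring kinetic theory give approximate velocity structure factors in terms of the viscosity [12,13]. The relation for $\eta$ below is an exact counterpart of their small wavevector limit. Equal-time representations of $\mu$, $\lambda$, and $\zeta^U$ do not seem to have been given before.

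Section II describes the obstruction, the exact identities, and the hydrodynamic assumption. The transport coefficients are given in Sec. III, and their evaluation is considered in Sec. IV. Section V discusses the scope of the results. Proofs are collected in the Appendices.

## II. Linear Response

The system consists of smooth hard spheres ($d=3$) or disks ($d=2$) of mass $m$ and diameter $\sigma$, with constant restitution coefficient $\alpha<1$. The microscopic densities of number, momentum, and energy obey

$$
\partial_t n=-\nabla\cdot\mathbf g/m,\qquad 
\partial_t g_j=-\partial_i h_{ij},\qquad 
\partial_t e=-\nabla\cdot\mathbf j-w, \tag{1}
$$

where $w$ is the collisional energy loss. The fluxes are [5]

$$
\begin{aligned}
\mathsf h&=\sum_a m\mathbf v_a\mathbf v_a\,\delta(\mathbf r-\mathbf r_a)+\sum_{a\ne b}D_{ab}\,\hat{\mathbf r}_{ab}\hat{\mathbf r}_{ab},\\
\mathbf j&=\sum_a \tfrac12 mv_a^2\mathbf v_a\,\delta(\mathbf r-\mathbf r_a)+\sum_{a\ne b}D_{ab}\,(\hat{\mathbf r}_{ab}\cdot\mathbf V_{ab})\,\hat{\mathbf r}_{ab},
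\end{aligned}\tag{2}
$$

with

$$
D_{ab}=\frac{m(1+\alpha)\sigma}{4}\,\delta(r_{ab}-\sigma)\,\Theta(-\hat{\mathbf r}_{ab}\cdot\mathbf v_{ab})(\hat{\mathbf r}_{ab}\cdot\mathbf v_{ab})^2\int_0^1du\,\delta(\mathbf r-\mathbf r_a+u\,\mathbf r_{ab}).
$$

Here $\mathbf r_{ab}$ and $\mathbf v_{ab}$ are the relative position and velocity of a pair, and $\mathbf V_{ab}$ is its center of mass velocity. The time integral of the momentum flux is denoted by

$$
J_{ij}(\mathbf r,t)=\int_0^t dt'\,h_{ij}(\mathbf r,t'). \tag{3}
$$

### A. Homogeneous Cooling State

The HCS is an ensemble $\rho_h$ whose evolution is a rescaling of all velocities by the thermal velocity $v_0=(2T/m)^{1/2}$. In Ref. [5], the coefficients $\eta$, $\kappa$, and $\zeta^U$ follow from the $k\to0$ limit of correlations with the conjugate functions

$$
\psi_j=-\sum_{a=1}^N e^{-ikx_a}\,\frac{\partial\rho_h}{\partial v_{aj}} . \tag{4}
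$$

To evaluate them as averages over HCS trajectories, one must write $\psi_j=W_j\rho_h$ and sample the weight $W_j$.

Let a tilde denote the Fourier transform at wavevector $k\hat{\mathbf x}\neq\mathbf 0$ in a periodic box. Let $t_1$ be the time at which the temperature has fallen by a factor of four. Appendix A shows that any such weight satisfies

$$
\frac{\langle|W_j|^2\rangle_h}{N}\;\frac{\langle|\tilde J_{xj}(k,t_1)|^2\rangle_h}{N}\;\ge\;\frac{m^2}{4k^2}. \tag{5}
$$

This holds for every $N$, density, and $\alpha<1$. If the momentum transported in the finite time $t_1$ has extensive fluctuations, the variance of the weight per particle diverges at least as $k^{-2}$. Even exact knowledge of $\rho_h$ would not remove this divergence. For a Gibbs ensemble at temperature $T_0$, the same variance is $m/T_0$ for all $k$.

### B. Cooling from Equilibrium

The fluid is therefore prepared at $t=0$ in the equilibrium hard sphere fluid state of density $n_h$ and temperature $T_0$, and evolves inelastically afterwards. Brackets denote the average over this initial state. The evolved state is homogeneous and isotropic, with temperature $T(t)$ and pressure $p(t)$ defined by $\langle e\rangle=dn_hT/2$ and $\langle h_{ij}\rangle=p\,\delta_{ij}$.

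As in Ref. [5], the infinite volume limit is taken at fixed time. The dynamics is taken to be well defined, with no inelastic collapse. Correlations at fixed times are taken to decay fast enough to have the spatial moments used below. These conditions are also implicit in the wavevector expansion of Ref. [5].

The microscopic temperature fluctuation and heat flux are

$$
\vartheta=\frac{2}{dn_h}\Big[e-\frac d2T(t)\,n\Big],\qquad 
\mathbf q=\mathbf j-\frac{H(t)}{m}\,\mathbf g,\qquad H=\frac d2T+\frac{p}{n_h}. \tag{6}
$$

For two densities $A$ and $B$, with $\delta A=A-\langle A\rangle$, define

$$
\begin{aligned}
(A|B)_\ell&=\int d\mathbf r\,x^\ell\,\langle\delta A(\mathbf 0,t)\,\delta B(\mathbf r,0)\rangle,\\
(A,B)_\ell&=\int d\mathbf r\,x^\ell\,\langle\delta A(\mathbf 0,t)\,\delta B(\mathbf r,t)\rangle .
\end{aligned}\tag{7}
$$

The second is an equal-time moment. The first is a response function: multiplying the initial ensemble by $1+\epsilon\int d\mathbf r\,x\,\delta B$ changes $\langle A(\mathbf r,t)\rangle$ by

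$$
\epsilon\left[(A|B)_1+x\,(A|B)_0\right]. \tag{8}
$$

Since the initial velocities are Maxwellian and independent of the positions, the relevant choices of $B$ are explicit:

- $B=g_j/T_0$ produces the flow $U_j=\epsilon x$.
- $B=\vartheta$ produces a temperature gradient at uniform density.
- $B=n$ produces a density gradient at uniform temperature.

The following identities, derived in Appendix B, connect the two kinds of moments. They are exact at all times:

$$
(q_x|n)_1=(q_x,n)_1,\qquad (\vartheta|n)_0=(\vartheta,n)_0,\qquad (n|n)_0=(n,n)_0, \tag{9}
$$

$$
(\vartheta|g_x)_1=(\vartheta,g_x)_1-(\vartheta,J_{xx})_0, \tag{10}
$$

$$
-\int_0^tdt'\,(h_{xj}|g_j)_1=\tfrac14(g_j,g_j)_2+\tfrac12(J_{xj},J_{xj})_0 . \tag{11}
$$

There is no sum over $j$ in Eq. (11). Equation (9) states that the whole response of the heat flux to a density gradient, including the initial transient, is a static property of the state at time $t$. In Eqs. (10) and (11), the terms containing $J$ will be seen to be subdominant because the fluid cools.

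### C. Hydrodynamic Response

The transport coefficients are defined by the constitutive relations for the pressure tensor, heat flux, and cooling rate,

$$
\begin{gathered}
P_{ij}=p_h\delta_{ij}-\eta\Big(\partial_iU_j+\partial_jU_i-\frac2d\delta_{ij}\nabla\cdot\mathbf U\Big)-\kappa\,\delta_{ij}\nabla\cdot\mathbf U,\\
\langle\mathbf q\rangle=-\lambda\nabla T-\mu\nabla \langle n\rangle,\qquad \zeta=\zeta_0+\zeta^U\,\nabla\cdot\mathbf U .
\end{gathered}\tag{12}
$$

The HCS pressure $p_h\propto T$ and cooling rate $\zeta_0\propto T^{1/2}$ are evaluated at the local fields. Second order terms in $\zeta$ vanish for the linear profiles considered here.

The units are those of Ref. [5]. With a fixed length $l$ and the time $s$ defined by $ds=v_0\,dt/l$,

$$
p^*=\frac{p_h}{n_hT},\quad \zeta^*=\frac{l\zeta_0}{v_0},\quad \eta^*=\frac{\eta}{mn_hlv_0},\quad \kappa^*=\frac{\kappa}{mn_hlv_0},\quad \lambda^*=\frac{\lambda}{n_hlv_0},\quad \mu^*=\frac{\mu}{lTv_0}. \tag{13}
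$$

The density derivatives of the equations of state are $b_\zeta=\partial\ln\zeta_0/\partial\ln n_h$ and $b_p=\partial\ln p_h/\partial\ln n_h$.

The onset of hydrodynamics is assumed in the following form, on an interval $0\le s\le s_1$, with constants independent of $s_1$.

**(H1)** Equations (12) hold for the unperturbed fluid and, to first order and at the origin, for uniform and linear initial perturbations. In the instantaneous units (13), the residuals are $O(e^{-\gamma s})$ for some $\gamma>\zeta^*/2$. For a velocity gradient they are measured relative to the reduced gradient $\epsilon l/v_0$.

**(H2)** The scaled fluctuations remain bounded. That is, $(\vartheta,\vartheta)_0=O(T^2)$, and the increment $\Delta J$ of $J_{xj}$ over an interval $\Delta s\le1$ satisfies $(\Delta J,\Delta J)_0=O(T)$.

Condition (H1) says that kinetic excitations decay faster than the most strongly damped hydrodynamic mode, whose rate is $\zeta^*/2$. Reference [5] assumes such a crossover for a fluid prepared near the HCS. Here it is assumed for a fluid prepared near equilibrium, so it includes relaxation to the HCS. Condition (H2) is not needed for $\lambda$ and $\mu$.

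## III. Transport Coefficients

### A. Overview

Five dimensionless equal-time moments determine the five coefficients:

$$
X=\frac{n_h(\vartheta,n)_0}{T\,(n,n)_0},\qquad 
Y=-\frac{(q_x,n)_1}{lTv_0\,(n,n)_0},\qquad 
Z=\frac{\zeta_0\,(\vartheta,g_x)_1}{2T_0T}, \tag{14}
$$

$$
K_\perp=\frac{(g_y,g_y)_2}{4mn_hl^2T_0},\qquad 
K_\parallel=\frac{(g_x,g_x)_2}{4mn_hl^2T_0}. \tag{15}
$$

Even $T_0$ is a property of the current state, because $(g_x,g_x)_0=mn_hT_0$ is conserved. All the moments except $Y$ involve only the one- and two-particle distribution functions.

The relations below are derived in Appendix C from Eqs. (9)–(11) and conditions (H1) and (H2). No expansion in the density or inelasticity is made, and no velocity correlation is neglected.

### B. Euler Transport Coefficient $\zeta^U$

The contribution of compression to the cooling rate is

$$
\zeta^U=2b_\zeta-\frac{2p^*}{d}-2Z(s)+O(e^{-\zeta^*s/2}). \tag{16}
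$$

In Ref. [5] this coefficient is a time correlation between the energy source and a velocity derivative of $\rho_h$. Equation (16) needs only the equations of state and the first spatial moment of the static correlation between temperature and momentum.

### C. Shear Viscosity

The shear viscosity is the growth rate of the second moment of the transverse momentum correlation:

$$
K_\perp(s)=\eta^*s+O(1). \tag{17}
$$

The two terms on the right side of Eq. (11) exchange roles between normal and granular fluids. In equilibrium the momenta of distinct particles are uncorrelated, so $(g_y,g_y)_2=0$. The term $(J_{xy},J_{xy})_0$ then grows linearly in time, and Eq. (11) is Helfand's formula [11]. In the cooling fluid the stress fluctuations fade with the temperature, and $(J_{xy},J_{xy})_0$ stays bounded. All of the growth appears in the static correlation.

### D. Bulk Viscosity

The longitudinal moment gives

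$$
K_\parallel(s)=\left[\frac{2(d-1)}{d}\eta^*+\kappa^*+\frac{p^*}{\zeta^*}\Big(b_p-b_\zeta+\frac{p^*}{d}+\frac{\zeta^U}{2}\Big)\right]s+O(1). \tag{18}
$$

Together with Eqs. (16) and (17), this determines $\kappa^*$. The last term in the bracket is the effect of the pressure change produced by the compression. As a check, the bracket equals the coefficient of $k^{*2}$ in the longitudinal hydrodynamic eigenvalue in Appendix C of Ref. [5].

### E. Thermal Conductivity

After the kinetic transient, the two static moments $X$ and $Y$ are linearly related:

$$
Y(s)=\mu^*+\lambda^*X(s)+O(e^{-\gamma s}). \tag{19}
$$

By Eq. (9), the error term is exactly the residual of the constitutive relation for the heat flux. The passage to equal times adds nothing to it.

The moment $X$ equals $\partial\ln T(t)/\partial\ln n_h$. It starts at zero and changes because denser regions cool at a different rate:

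$$
X(s)=-2b_\zeta+X_1e^{-\zeta^*s/2}+O(e^{-\gamma s}). \tag{20}
$$

The amplitude is $X_1=2b_\zeta$, apart from a correction due to the initial transient. Provided $X_1\ne0$, the point $(X,Y)$ moves along a straight line of slope $\lambda^*$ and intercept $\mu^*$. For a fixed $\Delta>0$,

$$
\lambda^*=\frac{Y(s+\Delta)-Y(s)}{X(s+\Delta)-X(s)}+O\big(e^{-(\gamma-\zeta^*/2)s}\big). \tag{21}
$$

This compares two static averages. It does not correlate phase functions at different times.

Near the elastic limit $X$ changes slowly, and an explicit Helfand form may be more convenient:

$$
\lambda\left(T+\frac t2\frac{dT}{dt}\right)=-\frac{dn_h}{2T_0}\,(q_x|\vartheta)_1+O\big(T^{3/2}e^{-\gamma s}\big). \tag{22}
$$

The factor on the left is the exact response of the temperature to a uniform perturbation, and it is known from the cooling curve. For $\alpha=1$, Eq. (22) has the form of the equilibrium Helfand expression.

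### F. The $\mu$ Coefficient

The intercept in Eq. (19) gives $\mu^*$. The combination that Ref. [5] expresses through the inhomogeneous HCS is the late time value of $Y$:

$$
\bar\mu^*\equiv\mu^*-2b_\zeta\lambda^*=-\frac{(q_x,n)_1}{lTv_0\,(n,n)_0}+O(e^{-\zeta^*s/2}). \tag{23}
$$

The inhomogeneous HCS is thus not needed. The factor $(n,n)_0$ is conserved and is fixed by the equilibrium compressibility. In terms of the reduced distribution functions at time $t$, the numerator is

$$
\begin{aligned}
(q_x,n)_1={}&\int d\mathbf r\,x\int d\mathbf v_1d\mathbf v_2\,\Big(\frac{mv_1^2}{2}-H\Big)v_{1x}\,f^{(2)}(\mathbf 0,\mathbf v_1;\mathbf r,\mathbf v_2)\\
&+\frac{m(1+\alpha)\sigma^d}{4}\int d\mathbf r\,x\int d\hat{\boldsymbol\sigma}\,d\mathbf v_1d\mathbf v_2d\mathbf v_3\,\Theta(-\hat{\boldsymbol\sigma}\cdot\mathbf v_{12})(\hat{\boldsymbol\sigma}\cdot\mathbf v_{12})^2\\
&\qquad\times(\hat{\boldsymbol\sigma}\cdot\mathbf V_{12})\,\hat\sigma_x\,f^{(3)}\big(\tfrac{\sigma}{2}\hat{\boldsymbol\sigma},\mathbf v_1;-\tfrac{\sigma}{2}\hat{\boldsymbol\sigma},\mathbf v_2;\mathbf r,\mathbf v_3\big).
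\end{aligned}\tag{24}
$$

This follows from Eq. (2). Averaging over $u$ places the collisional flux at the midpoint of the pair, and the two colliding particles give opposite contributions to the first moment about that point. The disconnected parts vanish because $\langle\mathbf q\rangle=0$.

So $\bar\mu$ measures the mean flow of heat toward or away from a spontaneous density fluctuation. For elastic collisions the state remains Maxwellian, and Eq. (24) vanishes at all times.

## IV. Evaluation of Transport Coefficients

### A. Kinetic Theory

Condition (H1) can be checked without approximation for the Boltzmann equation of inelastic Maxwell particles, whose low order moments obey closed equations [14]. Appendix D shows that it holds for all $s$ when $\alpha\ge1/4$ in three dimensions and when $\alpha\ge1/2$ in two. The coefficients are exactly the Chapman–Enskog values for the HCS, including its non-Gaussian corrections, although the initial state is Gaussian. In that model $X=-2(1-e^{-\zeta^*s/2})$, so $X_1\neq0$. Some restriction on $\alpha$ is unavoidable there, since hydrodynamics fails for the model at very strong dissipation [15].

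A second check is the transverse momentum structure factor predicted by the approximate theories of Refs. [12,13],

$$
S_\perp(k,s)=mn_hT\left[1+\frac{e^{\zeta^*(1-k^2\xi^2)s}-1}{1-k^2\xi^2}\right],\qquad \xi^2=\frac{2l^2\eta^*}{\zeta^*}.
$$

With $T=T_0e^{-\zeta^*s}$, its expansion to order $k^2$ gives

$$
K_\perp=\eta^*\left[s-\frac{1-e^{-\zeta^*s}}{\zeta^*}\right], \tag{25}
$$

in agreement with Eq. (17). The bounded term in Eq. (25) depends on the model used for the fluctuating stress. Equation (11) shows that the slope does not.

### B. Molecular Dynamics Simulation

No simulation is reported here, but the formulas require only standard event-driven dynamics. An elastic system is equilibrated, the restitution coefficient is changed to $\alpha$, and equal-time correlations are averaged over independent runs.

The moments may be accumulated in real space. They may also be obtained from structure factors, since for $\tilde A(k)=\int d\mathbf r\,e^{ikx}\delta A(\mathbf r)$,

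$$
V^{-1}\langle\tilde A(-k)\tilde B(k)\rangle=(A,B)_0+ik\,(A,B)_1-\tfrac12k^2(A,B)_2+\cdots. \tag{26}
$$

The box must be large compared with the range of the correlations at the time of measurement. Only $k\ne0$ is used, so the particle number can be held fixed. The collisional part of $\mathbf q$ is sampled over the collisions in a short time interval, as is usual for the pressure.

## V. Discussion

The five transport coefficients displayed in Ref. [5] have been expressed through equal-time moments in Eqs. (16)–(19). No derivative of an unknown ensemble remains, and the inhomogeneous HCS has been eliminated from $\mu$. The inequality (5) explains why the change of reference state matters. A self-similar state has lost its long wavelength momentum fluctuations, so a velocity perturbation can be generated from it only by a singular weight. A fluid cooled from equilibrium retains them.

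The results have different logical status. Equation (5) holds for any HCS of a finite system. Equations (9)–(11) require only the existence of the dynamics and of the spatial moments. The identification of the transport coefficients is conditional on (H1) and (H2), which have not been proved here for hard spheres. Such a proof is lacking even for elastic spheres at finite density. The rigorous hydrodynamic limit of Ref. [16] concerns the nearly elastic Boltzmann equation.

The restriction to $s\le s_1$ also has physical content. The HCS of a large system is unstable, and the flow energy in the surviving long wavelength modes eventually exceeds the thermal energy [17]. At fixed density and inelasticity, the coefficients must therefore be read from the interval between the kinetic transient and this crossover. They are defined only to the accuracy with which Eqs. (12) hold there. Mode coupling estimates [17] indicate that the interval becomes arbitrarily long at low density or weak inelasticity. The second order coefficients of the cooling rate, which are not displayed in Ref. [5] either, have not been treated.

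## Appendix A: Variance of the Conjugate Weights

Let $\tilde g_j=\sum_a mv_{aj}e^{ikx_a}$ and $\|A\|=\langle|A|^2\rangle_h^{1/2}$, in the frame where the HCS is at rest. The derivative in Eq. (4) may be understood in the weak sense, so $\rho_h$ need not be smooth. If $\|W_j\|$ is infinite there is nothing to prove. Otherwise, integration by parts and the Cauchy–Schwarz inequality give

$$
mN=\int d\Gamma\,\tilde g_j\psi_j=\langle\tilde g_jW_j\rangle_h\le\|\tilde g_j(0)\|\,\|W_j\| . \tag{A1}
$$

The ensemble at time $t_1$ is the initial one with all velocities halved. Hence $\|\tilde g_j(t_1)\|=\tfrac12\|\tilde g_j(0)\|$. Momentum conservation gives $\tilde g_j(t_1)-\tilde g_j(0)=ik\tilde J_{xj}(k,t_1)$, and the triangle inequality then yields

$$
\tfrac12\|\tilde g_j(0)\|\le |k|\,\|\tilde J_{xj}(k,t_1)\|. \tag{A2}
$$

Equations (A1) and (A2) together give Eq. (5).

## Appendix B: Conservation Laws and Moment Identities

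### 1. Density moments

The space integrals of $n$ and $\mathbf g$ are conserved. Consider the zeroth moment of the correlation of any $A(\mathbf 0,t)$ with $n(\mathbf r,t')$ or $\mathbf g(\mathbf r,t')$. It is therefore independent of $t'$, which proves the last two relations in Eq. (9).

Next, multiply the continuity equation by $x\,\delta A(\mathbf 0,t)$, average, and integrate over space and over $0<t'<t$. After an integration by parts, the integrand in time is the zeroth moment with $g_x/m$, which is constant. Thus

$$
(A,n)_1=(A|n)_1+\frac tm\,(A|g_x)_0 . \tag{B1}
$$

The uniform weight $U\int d\mathbf r\,g_x/T_0$ shifts all initial velocities by $U\hat{\mathbf x}$, to first order in $U$. The dynamics is Galilean invariant, so the homogeneous state at time $t$ is shifted in the same way. From Eq. (2), this changes $\langle g_x\rangle$ by $mn_hU$ and $\langle j_x\rangle$ by $(\langle e\rangle+p)U=n_hHU$. Therefore

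$$
(g_x|g_x)_0=mn_hT_0,\qquad (j_x|g_x)_0=n_hHT_0,\qquad (q_x|g_x)_0=0 . \tag{B2}
$$

Setting $A=q_x$ in Eq. (B1) proves the first relation in Eq. (9).

### 2. Momentum moments

Write $g_j(\mathbf r,t)=g_j(\mathbf r,0)-\partial_iJ_{ij}(\mathbf r,t)$. Inserting this in $(\vartheta,g_x)_1$ and integrating by parts gives Eq. (10).

For Eq. (11), insert it in both factors of the equal-time correlation. With $j$ fixed, define

$$
C_i(\mathbf r)=\langle\delta J_{ij}(\mathbf 0,t)\,g_j(\mathbf r,0)\rangle,\qquad 
C_{ik}(\mathbf r)=\langle\delta J_{ij}(\mathbf 0,t)\,\delta J_{kj}(\mathbf r,t)\rangle .
$$

By translation invariance,

$$
\langle g_j(\mathbf 0,t)g_j(\mathbf r,t)\rangle=mn_hT_0\,\delta(\mathbf r)+(\partial_iC_i)(\mathbf r)+(\partial_iC_i)(-\mathbf r)-\partial_i\partial_kC_{ik}(\mathbf r).
$$

Multiplication by $x^2$ and integration give

$$
(g_j,g_j)_2=-4\,(J_{xj}|g_j)_1-2\,(J_{xj},J_{xj})_0, \tag{B3}
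$$

which is Eq. (11).

### 3. Scaling identity

Multiplying all initial velocities by a constant leaves the hard sphere paths unchanged and only rescales time. Hence $T(t)=T_0F(t\sqrt{T_0})$ for some function $F$ at fixed density. A uniform change of $T_0$ is generated by the weight $dn_h\vartheta/2T_0^2$, so

$$
(\vartheta|\vartheta)_0=\frac{2T_0^2}{dn_h}\frac{\partial T}{\partial T_0}=\frac{2T_0}{dn_h}\Big(T+\frac t2\frac{dT}{dt}\Big),\qquad (n|\vartheta)_0=0. \tag{B4}
$$

## Appendix C: Identification of the Transport Coefficients

### 1. Preliminary estimates

By (H1), $d\ln T/ds=-\zeta^*+O(e^{-\gamma s})$. Thus $Te^{\zeta^*s}$ is bounded above and below. Since $\zeta_0\propto T^{1/2}$, also $d(2/\zeta_0)/dt=1+O(e^{-\gamma s})$. The error is integrable in $t$, because $dt/ds=O(e^{\zeta^*s/2})$ and $\gamma>\zeta^*/2$. It follows that

$$
\zeta_0t/2=1+O(e^{-\zeta^*s/2}). \tag{C1}
$$

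The form $(A,A)_0$ is a variance per unit volume, so its square root is a seminorm. Divide $[0,s]$ into unit intervals and use (H2) with the triangle inequality:

$$
(J_{xj},J_{xj})_0^{1/2}\le \mathrm{const}\times\sum_{i\ge0}e^{-\zeta^*i/2}=O(1). \tag{C2}
$$

This step requires $\alpha<1$.

### 2. Heat flux

For $B=n$ or $B=\vartheta$, Eq. (8) gives a heat flux $\epsilon(q_x|B)_1$, a temperature gradient $\epsilon(\vartheta|B)_0$, and a density gradient $\epsilon(n|B)_0$. Condition (H1) reads

$$
(q_x|B)_1=-\lambda\,(\vartheta|B)_0-\mu\,(n|B)_0+O(T^{3/2}e^{-\gamma s}). \tag{C3}
$$

For $B=n$, Eq. (9) turns this into Eq. (19). For $B=\vartheta$, Eq. (B4) turns it into Eq. (22).

By Eq. (9), $X$ is the ratio of $\delta T/T$ to $\delta n_h/n_h$ for a uniform change of the initial density. The cooling equation and (H1) give

$$
\frac{dX}{ds}=-\zeta^*\Big(b_\zeta+\frac X2\Big)+O(e^{-\gamma s}),\qquad X(0)=0 .
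$$

Integration, with $\gamma>\zeta^*/2$, yields Eq. (20). Equations (21) and (23) follow from Eqs. (19) and (20).

### 3. Shear flow

For $B=g_y/T_0$, momentum conservation and Eq. (8) show that the flow remains $U_y=\epsilon x$. By (H1),

$$
-(h_{xy}|g_y)_1=T_0\,mn_hlv_0\left[\eta^*+O(e^{-\gamma s})\right].
$$

Integrating with $v_0\,dt=l\,ds$ and using Eqs. (11) and (C2) gives Eq. (17).

### 4. Compression

For $B=g_x/T_0$, the flow remains $U_x=\epsilon x$. The density changes uniformly by $-\epsilon n_ht$. The temperature changes uniformly by $\epsilon T\theta$, where $\theta=(\vartheta|g_x)_1/(T_0T)$. There is no heat flux, by reflection symmetry and Eq. (B2). The energy balance and (H1) give

$$
\frac{d\theta}{dt}=\zeta_0\Big(b_\zeta t-\frac\theta2\Big)-\zeta^U-\frac{2p^*}{d}+O(e^{-\gamma s}). \tag{C4}
$$

Set $z=\zeta_0\theta/2$ and $z_\infty=b_\zeta-p^*/d-\zeta^U/2$. Using Eq. (C1), this becomes

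$$
\frac{dz}{ds}=-\zeta^*(z-z_\infty)+(1+|z|)\,O(e^{-\zeta^*s/2}).
$$

Gronwall's inequality shows that $z$ is bounded, and integration then gives

$$
z=z_\infty+O(e^{-\zeta^*s/2}). \tag{C5}
$$

By Eq. (10), the Cauchy–Schwarz inequality, (H2), and Eq. (C2),

$$
|Z-z|\le\frac{\zeta_0}{2T_0T}\,(\vartheta,\vartheta)_0^{1/2}(J_{xx},J_{xx})_0^{1/2}=O(\zeta_0)=O(e^{-\zeta^*s/2}).
$$

This proves Eq. (16).

Finally, the pressure changes by $\epsilon p_h(\theta-b_pt)$. Since $2p_h/\zeta_0=mn_hlv_0\,p^*/\zeta^*$, Eqs. (C1) and (C5) and condition (H1) give

$$
-\frac{(h_{xx}|g_x)_1}{T_0\,mn_hlv_0}=\frac{2(d-1)}{d}\eta^*+\kappa^*+\frac{p^*}{\zeta^*}(b_p-z_\infty)+O(e^{-\zeta^*s/2}).
$$

Integrating and using Eqs. (11) and (C2) gives Eq. (18).

## Appendix D: Inelastic Maxwell Model

In this model the collision frequency $\omega\propto \langle n\rangle\sqrt T$ does not depend on the relative velocity. The pressure is $\langle n\rangle T$. The cooling rate and the collisional damping rates of the traceless stress and the heat flux are exactly [14]

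$$
\zeta_0=\frac{1-\alpha^2}{2d}\,\omega,\qquad 
\nu_\eta=\frac{(1+\alpha)(d+1-\alpha)}{d(d+2)}\,\omega,\qquad 
\nu_\lambda=\frac{(1+\alpha)[5d+4-(d+8)\alpha]}{4d(d+2)}\,\omega .
$$

In particular $\kappa=\zeta^U=0$. In an isotropic state, the cumulant $a_2=m^2\langle v^4\rangle/[d(d+2)T^2]-1$ obeys $\dot a_2=-\nu_4(a_2-a_h)$, with [14]

$$
a_h=\frac{6(1-\alpha)^2}{4d-7+6\alpha-3\alpha^2},\qquad 
\nu_4=\frac{(1+\alpha)^2(4d-7+6\alpha-3\alpha^2)}{8d(d+2)}\,\omega .
$$

For Maxwellian initial data, therefore, $a_2-a_h=-a_h(T/T_0)^{\nu_4/\zeta_0}$.

To first order in the gradients, the moment equations are

$$
(\partial_t+\nu_\eta)P_{xy}=-n_hT\,\partial_xU_y,
$$

$$
(\partial_t+\nu_\lambda)\langle\mathbf q\rangle=-\frac{d+2}{2m}\left[(1+2a_2)n_hT\nabla T+a_2T^2\nabla\langle n\rangle+n_hT^2\nabla a_2\right],
$$

with analogous equations for the other components of the traceless stress. The density and velocity gradients are constant, and

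$$
\partial_t\nabla T=-\tfrac32\zeta_0\nabla T-(\zeta_0T/n_h)\nabla\langle n\rangle .
$$

The Chapman–Enskog coefficients are [14]

$$
\eta=\frac{n_hT}{\nu_\eta-\zeta_0/2},\qquad 
\lambda=\frac{d+2}{2m}\,\frac{n_hT(1+2a_h)}{\nu_\lambda-2\zeta_0},\qquad 
\mu=\frac{\zeta_0T\lambda/n_h+(d+2)T^2a_h/2m}{\nu_\lambda-3\zeta_0/2}.
$$

Direct substitution shows that the residual $P_{xy}+\eta\,\partial_xU_y$ is annihilated by $\partial_t+\nu_\eta$. The residual $\mathbf R=\langle\mathbf q\rangle+\lambda\nabla T+\mu\nabla\langle n\rangle$ satisfies

$$
(\partial_t+\nu_\lambda)\mathbf R=-\frac{d+2}{2m}\,\nabla\!\left[\langle n\rangle T^2(a_2-a_h)\right]. \tag{D1}
$$

The gradient of $\ln T$ stays bounded. In the units (13), the source in Eq. (D1) is therefore $O(e^{-\nu_4^*s})$, where $\nu^*=l\nu/v_0$. The reduced residuals of the stress and the heat flux are damped at the rates $\nu_\eta^*-\zeta^*/2$ and $\nu_\lambda^*-3\zeta^*/2$. Hence all residuals are $O(e^{-\gamma s})$ for any

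$$
\gamma<\min\left\{\nu_\eta^*-\tfrac12\zeta^*,\ \nu_\lambda^*-\tfrac32\zeta^*,\ \nu_4^*\right\}.
$$

It remains to compare these three rates with $\zeta^*/2$.

- The first always exceeds it, since $\nu_\eta-\zeta_0=(1+\alpha)^2\omega/[2(d+2)]$.
- The second exceeds it when $\alpha>(4-d)/(3d)$.
- The third exceeds it when $(1+\alpha)(4d-7+6\alpha-3\alpha^2)>2(d+2)(1-\alpha)$.

In the last inequality the left side increases with $\alpha$ and the right side decreases. All three conditions hold at $\alpha=1/4$ for $d=3$ and at $\alpha=1/2$ for $d=2$, and hence for all larger $\alpha$. This establishes (H1) for the model in the ranges stated in Sec. IV A.
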